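\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\inv}{^{-1}}
\newcommand{\ol}{\overline}
\newcommand{\ssminus}{\smallsetminus}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Local to global convexity without shortest paths]
{Tietze-Nakajima for maps -- \\ a proof without shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For a closed connected subset of $\R^n$, convexity can be checked
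locally. This is the theorem of Tietze \cite{T} and Nakajima \cite{N}.
Bjorndahl and Karshon \cite{BK} extended it from subsets to maps.
They call a map $\Psi \colon X \to \R^n$ convex if every pair of points
of $X$ is joined by a path along which $\Psi$ traces a line segment
without turning back. Their main theorem says that a proper map from
a connected Hausdorff space to a convex subset of $\R^n$ is convex
and open onto its image as soon as it has these two properties locally.
See Theorem~\ref{main}. Principles of this kind go back to Condevaux,
Dazord, and Molino \cite{CDM}, who used one to reprove the convexity
theorem for moment maps \cite{A,GS}.

This paper gives a short proof of the Bjorndahl-Karshon theorem.
The usual approach is to build good neighbourhoods of whole components
of level sets, to introduce a length metric, and to find a shortest
path. We need none of these steps. Given two points $x$ and $y$, we ask
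how thin a neighbourhood of the segment $[\Psi(x),\Psi(y)]$ can be if
its preimage is still to connect $x$ to $y$. Compactness gives a
thinnest closed neighbourhood. The local assumptions let us pass from
a closed neighbourhood to its interior, and hence to a thinner one.
So the least thickness is zero. Convexity and openness of $\Psi$ then
follow quickly. The whole proof is in sections \ref{sec:connected}
and~\ref{sec:proof}.

The idea of shrinking a compact convex set instead of shortening a path
appears in the work of Rump and Santoso \cite{RS}. Connectedness of the
preimages of segments is Knop's notion of convexity \cite{Kn}. The
minimization follows the pattern of topological mountain pass theorems
\cite{Ka}. In section~\ref{sec:earlier} we say what we take from these
papers and how our proof differs.

\subsection*{Prerequisites}
Besides basic point set topology, we use three textbook facts.
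\begin{enumerate}
\item[(F1)]
In a Hausdorff space, a decreasing sequence of compact connected sets
has connected intersection \cite[Corollary 6.1.19]{E}.
\item[(F2)]
A compact subset of $\R^n$ has compact convex hull
\cite[Theorem 17.2]{R}.
\item[(F3)]
If $A \subset \R^n$ is open and convex, $u \in A$, and $v \in \ol{A}$,
then $(1-t)u+tv \in A$ for $0 \leq t < 1$ \cite[Theorem 6.1]{R}.
Hence, if a convex set $V \subset \ol{A}$ meets $A$, then $V \cap A$
is dense in $V$.
\end{enumerate}
We allow a segment to be a single point, and we regard the empty set
as path connected.

\section{The Tietze-Nakajima theorem}

We first show the method in the classical case.
The later sections do not depend on this one.

\begin{Theorem}[Tietze-Nakajima]
If a closed connected set $X \subset \R^n$ is covered by relatively
open convex subsets, then it is convex.
\end{Theorem}

\begin{proof}
Let $x,y \in X$. The path components of $X$ are open, so there is a
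path in $X$ from $x$ to $y$. Let $K$ be a closed ball that contains it.
For $r \geq 0$, consider the compact set
$$ X_r = \{ w \in X \cap K \mid \dist(w,[x,y]) \leq r \}. $$
By (F1), there is a least $s \geq 0$ such that $x$ and $y$ lie in one
component of $X_s$. If $s=0$, this component is the segment $[x,y]$,
and we are done.

Suppose that $s>0$. Let $A = \{ w \in \R^n \mid \dist(w,[x,y]) < s \}$,
and let $P$ be the path component of $x$ in $X_s \cap A$. The set $X_s$
is covered by relatively open convex subsets $V$. If such a $V$ meets
$\ol{P}$, then the convex set $V \cap A$ meets $P$, so it lies in $P$,
and (F3) gives $V \subset \ol{P}$. Thus $\ol{P}$ is open and closed in
$X_s$, so it contains $y$. Taking $V$ to contain $y$, we get $y \in P$.
But a path in $P$ from $x$ to $y$ is compact, so it lies in $X_r$ for
some $r<s$. This contradicts the choice of $s$.
\end{proof}

\section{Convex maps and the local to global theorem}

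Let $X$ be a topological space and $\Psi \colon X \to \R^n$ a
continuous map. The following notion is that of \cite[Definition 7]{BK}.

\begin{Definition}
A path $\gamma \colon [0,1] \to X$ is \emph{straight} if
$\Psi \circ \gamma$ is a weakly monotone parametrization of a segment,
that is, if
$$ \Psi(\gamma(t_2)) \in [\Psi(\gamma(t_1)),\Psi(\gamma(t_3))]
   \quad \text{whenever} \quad t_1 < t_2 < t_3. $$
The map $\Psi$ is \emph{convex} if every pair of points of $X$
is joined by a straight path.
\end{Definition}

In particular, every path inside a level set is straight.

\begin{Definition}
An open set $U \subset X$ is \emph{good} for $\Psi$ if the map
$\Psi|_U \colon U \to \Psi(U)$ is convex and open.
The map $\Psi$ is \emph{locally good} if its good sets cover $X$.
\end{Definition}

The good sets are not required to form a basis of the topology.
Here is the result that we shall prove.

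\begin{Theorem}[Bjorndahl-Karshon {\cite[Theorem 15]{BK}}] \label{main}
Let $\Psi \colon X \to \calT$ be a continuous map from a connected
Hausdorff space to a convex subset of $\R^n$. Assume that $\Psi$ is
locally good, and that it is proper, in the sense that compact subsets
of $\calT$ have compact preimages. Then $\Psi$ is convex, and it is
open as a map to $\Psi(X)$.
\end{Theorem}

A convex map has a convex image and path connected level sets,
directly from the definition. So Theorem~\ref{main} contains
\cite[Theorem 10]{BK} as well.

\section{Connectedness for preimages of convex sets}
\label{sec:connected}

The main step is the following proposition.

\begin{Proposition}[Connected preimages] \label{connected}
Under the assumptions of Theorem~\ref{main}, the set $\Psi\inv(C)$
is path connected for every convex set $C \subset \R^n$.
\end{Proposition}

We precede its proof with two lemmas. The first is routine;
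compare \cite[Lemma 12]{BK}.

\begin{Lemma}[Restriction] \label{restrict}
Let $\Psi \colon X \to \R^n$ be locally good, let $C \subset \R^n$
be convex, and let $Y = \Psi\inv(C)$.
\begin{enumerate}
\item
If $U$ is good for $\Psi$, then $U \cap Y$ is good for $\Psi|_Y$.
In particular, $U \cap Y$ is path connected.
\item
If $Z$ is a connected component of $Y$, then $Z$ is path connected
and $\Psi|_Z$ is locally good.
\end{enumerate}
\end{Lemma}

\begin{proof}
A straight path in $U$ whose endpoints are in $Y$ stays in $Y$,
because $C$ is convex. If $O \subset U$ is open, then
$\Psi(O \cap Y) = \Psi(O) \cap C$ is open in
$\Psi(U \cap Y) = \Psi(U) \cap C$. This proves (1).
By (1), each path component of $Y$ is a union of good sets for
$\Psi|_Y$. So the path components are open in $Y$, and hence they are
the connected components. This proves (2).
\end{proof}

\begin{Lemma}[Passing to the interior] \label{interior}
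Let $Z$ be connected and let $\Psi \colon Z \to \R^n$ be locally good.
If $A \subset \R^n$ is open and convex and $\Psi(Z) \subset \ol{A}$,
then $\Psi\inv(A)$ is path connected.
\end{Lemma}

\begin{proof}
Let $P$ be a path component of $\Psi\inv(A)$, and let $U$ be a good set
that meets its closure $\ol{P}$. Being open, $U$ meets $P$.
By Lemma~\ref{restrict}, $U \cap \Psi\inv(A)$ is path connected, so
\begin{equation} \label{inP}
 U \cap \Psi\inv(A) \subset P.
\end{equation}
The convex set $\Psi(U) \subset \ol{A}$ meets $A$, so, by (F3),
$\Psi(U) \cap A$ is dense in $\Psi(U)$. The preimage of a dense set
under an open map is dense, so $U \cap \Psi\inv(A)$ is dense in $U$.
By \eqref{inP}, $U \subset \ol{P}$.

Thus $\ol{P}$ is open. Since $Z$ is connected, $\ol{P} = Z$.
So \eqref{inP} holds for every good set $U$, and $\Psi\inv(A) = P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{connected}]
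Let $x,y \in \Psi\inv(C)$, and let $I = [\Psi(x),\Psi(y)]$.
By Lemma~\ref{restrict}, applied to the convex set $\R^n$, there is a
path $\gamma$ in $X$ from $x$ to $y$. Let $K$ be the convex hull of the
image of $\Psi \circ \gamma$. It is contained in $\calT$, and it is
compact by (F2). For $r \geq 0$, consider the compact convex set
$$ K_r = \{ w \in K \mid \dist(w,I) \leq r \}, $$
and let $Z_r$ be the connected component of $x$ in $\Psi\inv(K_r)$.
The sets $Z_r$ are compact, because $\Psi$ is proper and components are
closed. They increase with $r$, and they contain $y$ when $r$ is large.
Let
$$ s = \inf \{ r \geq 0 \mid y \in Z_r \}. $$
By (F1), the set $\bigcap_{j \geq 1} Z_{s+1/j}$ is connected.
It contains $x$ and $y$ and lies in $\Psi\inv(K_s)$. So $y \in Z_s$.

Suppose that $s>0$. The set $A = \{ w \in \R^n \mid \dist(w,I) < s \}$
is open and convex, it contains $\Psi(x)$ and $\Psi(y)$, and its closure
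contains $\Psi(Z_s)$. By Lemma~\ref{restrict}, $\Psi|_{Z_s}$ is locally
good. So Lemma~\ref{interior} gives a path from $x$ to $y$ in
$Z_s \cap \Psi\inv(A)$. Along this path, $\dist(\Psi(\cdot),I)$ attains
a maximum $r<s$. Then $y \in Z_r$, contrary to the definition of $s$.

So $s=0$, and $x$ and $y$ belong to $Z_0$. This set is path connected,
by Lemma~\ref{restrict}, and it lies in
$\Psi\inv(I) \subset \Psi\inv(C)$.
\end{proof}

\section{Proof that the map is globally convex and open}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{connected}, the level sets of $\Psi$ and the
preimages of segments are path connected.

\smallskip
\emph{Convexity.}
Let $x,y \in X$, and let $Y = \Psi\inv([\Psi(x),\Psi(y)])$.
For $p,q \in Y$, write $p \sim q$ if a straight path joins $p$ to $q$.
This relation is reflexive and symmetric. To see that it is transitive,
suppose that $p \sim q$ and $q \sim z$. The points $\Psi(p)$, $\Psi(q)$,
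$\Psi(z)$ are collinear, so one of the following cases occurs.
\begin{itemize}
\item
$\Psi(q) \in [\Psi(p),\Psi(z)]$. Concatenate the two given paths.
\item
$\Psi(z) \in [\Psi(p),\Psi(q)]$. Follow the path from $p$ towards $q$
until it reaches the level set of $z$, and continue to $z$ inside this
level set.
\item
$\Psi(p) \in [\Psi(z),\Psi(q)]$. Do the same with $p$ and $z$ exchanged.
\end{itemize}
In each case the resulting path is straight, so $p \sim z$.
If $U$ is good, any two points of $U \cap Y$ are equivalent, so the
equivalence classes are open in $Y$. Since $Y$ is connected, $x \sim y$.

\smallskip
\emph{Openness.}
Let $O \subset X$ be open, let $S = \Psi\inv(\Psi(O))$, and let $W$ be
the interior of $S$. If $U$ is good, then $\Psi(U \cap W)$ is open in
$\Psi(U)$, so the set
$$ U \cap \Psi\inv(\Psi(U \cap W)) $$
is open. It lies in $S$, and hence in $W$. Thus, for every level set
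$F$, if $U \cap F$ meets $W$ then it lies in $W$. So $W \cap F$ is open
and closed in $F$. Each level set in $S$ is connected and meets
$O \subset W$, so it lies in $W$. Therefore $S = W$, and $S$ is open.

It remains to show that the set
$\Psi(X) \ssminus \Psi(O) = \Psi(X \ssminus S)$ is closed in $\calT$.
Let $w_1,w_2,\ldots$ be points of this set that converge to
$w \in \calT$. The set $Q = \{ w,w_1,w_2,\ldots \}$ is compact, so, by
properness, $\Psi\inv(Q) \ssminus S$ is compact. Its image is compact
and contains every $w_j$, so it contains $w$.
Hence $w \in \Psi(X \ssminus S)$.
\end{proof}

\section{Examples}

In the proof of Proposition~\ref{connected}, local openness is needed
for the density in Lemma~\ref{interior}, and the Hausdorff property is
needed for (F1). Neither assumption can be dropped.

\begin{Example}
Define $\Psi \colon [0,3] \to \R^2$ by
$\Psi(t) = (\max(1-t,0),\max(t-2,0))$. This map is proper, and its
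restrictions to the open sets $[0,2)$ and $(1,3]$ are convex. Its image
is an L-shaped curve, which is not convex. Here the whole open set
$(1,2)$ is sent to the corner of the curve.
\end{Example}

\begin{Example}
Glue two copies of $[-1,1]$ along $[-1,0)$. The resulting space is
compact and connected but is not Hausdorff. Its natural map to $\R$ is
proper, and each of the two copies is a good set. The level set over $1$
is disconnected.
\end{Example}

For completeness, we recall the application that motivated the theorem.

\begin{Corollary}
Let a torus act on a connected symplectic manifold $M$ with moment map
$\Phi \colon M \to \mathfrak{t}^*$. If $\Phi$ takes values in a convex
set $\calT$ and $\Phi \colon M \to \calT$ is proper, then $\Phi$ has
a convex image and connected level sets and is open onto its image.
\end{Corollary}

\begin{proof}
Moment maps for torus actions are locally good, as a consequence of the
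local normal form \cite[Proposition 29]{BK}. Apply Theorem~\ref{main}.
\end{proof}

\section{The arguments of Bjorndahl-Karshon, Rump-Santoso, and Knop}
\label{sec:earlier}

We end by comparing our proof with the closest earlier work.

\begin{itemize}

\item
The proof in \cite[sections 4--6]{BK} consists of six lemmas and three
propositions. It first compares the images of good sets along finite
chains, in order to obtain a good neighbourhood of an entire component
of a level set. It then makes the sizes of these neighbourhoods uniform
on compact sets, defines a distance on $X$ through lengths of paths,
constructs midpoints, and subdivides dyadically. In our proof the good
sets are used one at a time, and there are no lengths or uniform radii.

\item
Condevaux, Dazord, and Molino \cite{CDM} collapse the components of the
level sets to points and find shortest paths in the quotient space.
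Hilgert, Neeb, and Plank \cite{HNP} and Birtea, Ortega, and Ratiu
\cite{BOR} develop this method. We form no quotient, so we do not have
to study its topology or metrize it.

\item
Rump and Santoso \cite{RS} already avoid lengths. They factor the map
through a quotient space defined by neighbourhood filters, lift the
convexity structure to this quotient, and use Zorn's lemma to obtain a
minimal compact connected convex set through two given points. They
allow much more general domains and targets than we do, and they
conclude that any two points of the image are joined by a geodesic arc.
Our proof shares with theirs the use of a compact convex hull, and of
compactness to keep connectedness in the limit. We replace the quotient
and the study of minimal sets by the minimization of one real parameter
and by Lemma~\ref{interior}, which applies in $X$ itself.

\item
Knop \cite{Kn} takes connectedness of the preimages of segments as the
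definition of convexity for Hamiltonian manifolds. He verifies it for
proper moment maps by means of the known convexity and connectedness
theorems, whereas we prove it first. In our proof of openness, the step
of showing that $\Psi\inv(\Psi(O))$ is open has a counterpart for moment
maps in \cite[Proposition 2.4]{Kn}.

\item
Looking at the lowest level at which two points become connected is the
mountain pass method. See Katriel \cite{Ka} for a topological version
with applications to global inversion, and Thoma, Shen, and He
\cite{TSH} for a recent application to connectedness of sublevel sets.
In this language, Lemma~\ref{interior} rules out a mountain pass of
$\dist(\Psi(\cdot),I)$ at a positive level. No mountain pass theorem
is used in our proof.

\end{itemize}

\begin{Remark}
Theorem~\ref{main} does not assume that $\calT$ is closed, so the
preimage of a closed ball of $\R^n$ need not be compact; consider the
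identity map of an open interval. Section 6 of the arXiv version of
\cite{BK} treats such preimages as compact, and so it needs an
adjustment when $\calT$ is not closed. We apply properness only to the
sets $K_r$ and $Q$, which are compact subsets of $\calT$.
\end{Remark}

\begin{thebibliography}{CDM}

\bibitem[A]{A}
M. F. Atiyah, \emph{Convexity and commuting Hamiltonians},
Bull. London Math. Soc. \textbf{14} (1982), 1--15.

\bibitem[BOR]{BOR}
P. Birtea, J.-P. Ortega, and T. S. Ratiu,
\emph{Openness and convexity for momentum maps},
Trans. Amer. Math. Soc. \textbf{361} (2009), 603--630;
arXiv:math/0511576.

\bibitem[BK]{BK}
C. Bjorndahl and Y. Karshon,
\emph{Revisiting Tietze-Nakajima: local and global convexity for maps},
Canad. J. Math. \textbf{62} (2010), 975--993; arXiv:math/0701745.

\bibitem[CDM]{CDM}
M. Condevaux, P. Dazord, and P. Molino, \emph{G\'eom\'etrie du moment},
Travaux du S\'eminaire Sud-Rhodanien de G\'eom\'etrie I,
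Univ. Claude-Bernard, Lyon, 1988, 131--160.

\bibitem[E]{E}
R. Engelking, \emph{General Topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem[GS]{GS}
V. Guillemin and S. Sternberg,
\emph{Convexity properties of the moment mapping},
Invent. Math. \textbf{67} (1982), 491--513.

\bibitem[HNP]{HNP}
J. Hilgert, K.-H. Neeb, and W. Plank,
\emph{Symplectic convexity theorems and coadjoint orbits},
Compositio Math. \textbf{94} (1994), 129--180.

\bibitem[Ka]{Ka}
G. Katriel,
\emph{Mountain pass theorems and global homeomorphism theorems},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{11} (1994),
189--209.

\bibitem[Kn]{Kn}
F. Knop, \emph{Convexity of Hamiltonian manifolds},
J. Lie Theory \textbf{12} (2002), 571--582; arXiv:math/0112144.

\bibitem[N]{N}
S. Nakajima, \emph{\"Uber konvexe Kurven und Fl\"achen},
T\^ohoku Math. J. \textbf{29} (1928), 227--230.

\bibitem[R]{R}
R. T. Rockafellar, \emph{Convex Analysis},
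Princeton University Press, 1970.

\bibitem[RS]{RS}
W. Rump and J. Santoso,
\emph{Convexity of momentum maps: a topological analysis},
Topology Appl. \textbf{159} (2012); arXiv:1011.2266.

\bibitem[TSH]{TSH}
V. Thoma, Z. Shen, and N. He,
\emph{On the connectedness of sublevel sets in invex optimization},
arXiv:2604.12045.

\bibitem[T]{T}
H. Tietze, \emph{\"Uber Konvexheit im kleinen und im gro\ss en und
\"uber gewisse den Punkten einer Menge zugeordnete Dimensionszahlen},
Math. Z. \textbf{28} (1928), 697--707.

\end{thebibliography}

\end{document}
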